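\documentclass[11pt]{article}
\usepackage{algorithm,algpseudocode,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\KL}{D_{KL}}
\newcommand{\tv}[2]{\|#1-#2\|_{TV}}
\newcommand{\CT}{\textsc{CancelTest}}
\newcommand{\ST}{\textsc{SetTest}}
\newcommand{\RT}{\textsc{RoundTest}}

\title{Pan-Private Uniformity Testing\\ at Every Privacy and Confidence Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pan-private algorithm reads a stream of raw data while keeping its memory
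differentially private. Amin, Joseph, and Mao showed that testing uniformity over
$[k]$ in this model takes $\Theta(k^{2/3})$ samples when privacy is pure, $\eps$ is
bounded, and the error probability $\beta$ is constant. We remove each of these
restrictions.

First, we determine the pure pan-private sample complexity up to absolute constants,
jointly in $k$, the distance $\alpha$, every $\eps>0$, and every $\beta\le1/3$.
Focusing on $k$ and $\beta$, it is $\Theta(k^{2/3}\log^{1/3}(1/\beta)+\log(1/\beta))$.
Next, we give tight bounds for $(\eps,\delta)$-pan-privacy in all five parameters
whenever $\delta$ is small, or $\beta$ is constant, or testing is cheaper than
non-private learning. Our main tester subtracts a function of its own initial noise
from its statistic and does not compress the domain.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS06} limits how much any one data element can affect
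what an adversary sees. In the central model the adversary sees only the final output.
In the local model it sees everything that the algorithm receives.
\emph{Pan-privacy}~\cite{DNPRY10} lies between the two: the algorithm reads raw data
one element at a time, and the adversary sees the output and one snapshot of the
algorithm's memory.

Amin, Joseph, and Mao~\cite{AJM20} used uniformity testing to locate this model. To
distinguish the uniform distribution on $[k]$ from distributions at total variation
distance $\alpha$, with pure $\eps$-pan-privacy and error probability $1/3$, they
proved the bounds
\[
O\Big(\frac{k^{2/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{\sqrt k}{\alpha^2}
 +\frac{\sqrt k}{\alpha\eps}\Big)
\quad\text{and, for }\eps=O(1),\quad
\Omega\Big(\frac{k^{2/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{\sqrt k}{\alpha^2}
 +\frac{1}{\alpha\eps}\Big).
\]
These bounds leave open the cost of a small error probability, the benefit of a large
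$\eps$, and the benefit of $\delta>0$. We address the three questions together.

\subsection{Contributions}

Throughout, $k\ge2$, $0<\alpha\le1/4$, $\eps>0$, $0\le\delta\le1$, and $0<\beta\le1/3$.
Let $m^*$ be the least number of samples used by an $(\eps,\delta)$-pan-private
uniformity tester with error probability $\beta$. With the convention $1/0=\infty$, put
\[
L=\ln(1/\beta),\qquad \eta=e^{\eps/2}-e^{-\eps/2},\qquad
\ell=\min\{L,\ \ln(e+\eta/\delta)\}.
\]
Thus $\eta$ behaves like $\eps$ for small $\eps$ and like $e^{\eps/2}$ for large
$\eps$, and $1\le\ell\le L$. Define
\begin{gather*}
m_0=\frac{\sqrt{kL}+L}{\alpha^2},\qquad
m_1=\frac{k^{2/3}L^{1/3}}{\alpha^{4/3}\eta^{2/3}},\qquad
m_2=\frac{\sqrt{k\ell}+\ell}{\alpha\eta},\\
m_3=\min\Big\{\frac{\sqrt{kL}}{\alpha^2\sqrt\delta},\
 \frac{k^{3/5}L^{2/5}}{\alpha^{8/5}\delta^{2/5}}\Big\},\qquad
m_4=\frac{L}{\alpha\delta},\qquad
\bar m=m_0+\min\{m_1+m_2,\ m_3+m_4\}.
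\end{gather*}

\begin{theorem}\label{thm:main}
For all parameters, $\Omega(\bar m/L)\le m^*\le O(\bar m)$. Moreover,
$m^*=\Theta(\bar m)$ if any one of the following holds:
\[
\text{(i) }\ \delta\le\eta k^{-0.51};\qquad
\text{(ii) }\ \beta=1/3;\qquad
\text{(iii) }\ \bar m\le k/\alpha^2 .
\]
All implied constants are absolute.
\end{theorem}

We single out three consequences.
\begin{enumerate}
\item Pure pan-privacy is settled for every $\eps$ and $\beta$:
\[
m^*=\Theta\Big(\frac{k^{2/3}L^{1/3}}{\alpha^{4/3}\eta^{2/3}}
 +\frac{\sqrt{kL}+L}{\alpha^2}+\frac{\sqrt{kL}+L}{\alpha\eta}\Big).
\]
In particular, amplifying the tester of~\cite{AJM20} by repetition is suboptimal, and
for large $\eps$ the cost of privacy decays like $e^{-\eps/3}$.
\item A small $\delta>0$ has exactly one effect: it replaces $L$ by $\ell$ in the last
term. This can be a polynomial gain. For $\alpha=1/4$, $\eps=k^{-2}$, and $L=k$, pure
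pan-privacy needs $\Theta(k^3)$ samples, whereas $\delta=\eps/k$ needs
$\Theta(k^{5/2}\sqrt{\log k})$.
\item At constant error probability, the sample complexity is settled for every pair
$(\eps,\delta)$. For constant $\alpha$ and $\eps$, it stays at $\Theta(k^{2/3})$ until
$\delta$ reaches $k^{-1/3}$.
\end{enumerate}

One corner remains undetermined, namely where (i), (ii), and (iii) all fail. There we
know $m^*$ only within a factor $O(L)$. Section~\ref{sec:combine} shows that the
formula $\bar m$ can really be off by this factor, so some such hypothesis is
necessary.

\subsection{Related Work}

Dwork et al.~\cite{DNPRY10} introduced pan-privacy. The closest work to ours
is~\cite{AJM20}, whose model we use. Its tester merges the domain into random groups
and applies a $\chi^2$-style statistic to a noisy histogram. Its lower bound follows
Diakonikolas et al.~\cite{DGKR19} in reducing to the amount that the memory knows about
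Paninski's perturbation~\cite{P08}, and then applies group privacy. We keep this
reduction and replace the second step.

Balcer et al.~\cite{BCJM21} transferred the pure lower bound to the robust shuffle
model and gave a tester there, which Canonne and Lyu~\cite{CL22} simplified. Cheu and
Ullman~\cite{CU21} introduced a hybrid argument for approximate pan-privacy. Applied to
Paninski's family, it already gives $\Omega(\sqrt k/(\alpha\eps))$ for constant $\beta$
and small $\delta$, and we do not claim that bound as new.
Section~\ref{sec:hybrid} develops a multiplicative form of their argument.

Without privacy, Diakonikolas et al.~\cite{DGPP18} proved that the sample complexity is
$\Theta(m_0)$. For constant $\beta$, see~\cite{ASZ18} for the central model
and~\cite{ACFT19} for the local model. Other borrowed ideas are credited where they
are used. Figure~\ref{fig:comp} compares some special cases of Theorem~\ref{thm:main}
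with earlier bounds.

\begin{figure}[h]
\centering\small\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}\hline
Setting & Previous Work~\cite{AJM20,ASZ18,DGPP18} & This Work\\\hline
$\eps=1$, $\delta=0$, any $\beta$ &
 $O(k^{2/3}L)$, \ $\Omega(k^{2/3}+\sqrt{kL}+L)$ & $\Theta(k^{2/3}L^{1/3}+L)$\\\hline
$\eps\ge1$, $\delta=0$, $\beta=1/3$ &
 $O(k^{2/3}\eps^{-2/3}+\sqrt k)$, \ $\Omega(\sqrt k)$ &
 $\Theta(k^{2/3}e^{-\eps/3}+\sqrt k)$\\\hline
$\eps=1$, any $\delta$, $\beta=1/3$ &
 $O(k^{2/3})$, \ $\Omega(\sqrt k)$ & $\Theta(\min\{k^{2/3},\sqrt{k/\delta}\})$\\\hline
\end{tabular}
\caption{Pan-private uniformity testing for constant $\alpha$, with $L=\ln(1/\beta)$.}
\label{fig:comp}
\end{figure}

\section{Preliminaries}

We write $c,C$ for positive absolute constants that may change from line to line, and
$x\lesssim y$ for $x\le Cy$. We write $x\gg y$ when $x/y$ exceeds a sufficiently large
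absolute constant. $U_k$ is the uniform distribution on $[k]$, and
$x_+=\max\{x,0\}$.

\subsection{Pan-privacy}

An online algorithm starts in a random state $M_0$. On reading $x_t\in[k]$ it moves to
a state $M_t$, which is a randomized function of $(t,M_{t-1},x_t)$. After a fixed
number $m$ of elements it computes a randomized output $O$ from $M_m$. Each update is
atomic. Two streams are \emph{neighbors} if they differ in one position.

\begin{definition}[\cite{DNPRY10,AJM20}]
An online algorithm is \emph{$(\eps,\delta)$-pan-private} if for all neighbors $x,x'$,
all times $t$, and all events $E$,
\[
\P_x[(M_t,O)\in E]\le e^\eps\,\P_{x'}[(M_t,O)\in E]+\delta .
\]
We call $(M_t,O)$ the \emph{view}. Privacy is \emph{pure} if $\delta=0$.
\end{definition}

\subsection{Uniformity Testing}

\begin{definition}
An algorithm is a \emph{tester on $m$ samples} if, given $m$ i.i.d.\ samples from $p$,
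it accepts with probability at least $1-\beta$ when $p=U_k$, and rejects with
probability at least $1-\beta$ when $\tv{p}{U_k}\ge\alpha$. In the second case we call
$p$ \emph{far}.
\end{definition}

\begin{fact}[\cite{DGPP18}, main theorem and Section 2.2]\label{fact:dgpp}
Every tester, private or not, needs $\Omega(m_0)$ samples. If $\hat p$ is the empirical
distribution of $m\ge6$ samples and $p$ is far, then
\[
\E_p\tv{\hat p}{U_k}-\E_{U_k}\tv{\hat p}{U_k}\ \ge\
 c\min\{\alpha^2m^2/k^2,\ \alpha^2\sqrt{m/k},\ \alpha\}.
\]
\end{fact}

\subsection{Concentration}

\begin{fact}\label{fact:conc}
Let $T$ be a function of $n$ independent random variables. Each bound below holds with
probability at least $1-\beta/10$.
\begin{enumerate}
\item[(a)] (Chernoff) If $T$ is a sum of independent $[0,1]$-valued variables, then
$|T-\E T|\lesssim\sqrt{L\,\E T}+L$.
\item[(b)] (McDiarmid) If changing one variable changes $T$ by $O(1)$, then
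$|T-\E T|\lesssim\sqrt{nL}$.
\item[(c)] (Self-bounding functions~\cite{MR06,BLM09}) Suppose that $T\ge0$, and that
there are $T_i$ not depending on the $i$th variable with $0\le T-T_i\le1$ and
$\sum_i(T-T_i)\le2T$. Then $|T-\E T|\lesssim\sqrt{L\,\E T}+L$.
\end{enumerate}
\end{fact}

\section{Upper Bounds}

We give three testers: one for small $\eps$, one for large $\eps$, and one that uses
only $\delta$. Three calculations are deferred to Appendix~\ref{app}.

\subsection{Small $\eps$: \CT}

The warmup tester of~\cite{AJM20} starts its histogram with noise, and the fluctuation
of that noise dominates its statistic. \CT\ cancels this fluctuation. To see the idea,
ignore sampling error. Suppose that a bin starts at a noise value $z$ and drifts by
$\mu$, relative to the uniform case, in each half of the stream. For strictly convex
$f$, the second difference
\[
f(z+2\mu)-2f(z+\mu)+f(z)
\]
is zero when $\mu=0$ and positive otherwise, \emph{whatever $z$ is}. If $f$ is
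Lipschitz, a single noisy counter can collect these three terms privately, even though
one of them is a function of the initial noise. For Lipschitz $f$ the second difference
stops growing when $|\mu|$ is large, so we also add a small multiple $\lambda$ of the
first difference.

Cancelling the unknown initial content of a register is an idea familiar from Ben-Or
and Cleve~\cite{BC92}. Our $f$ is a smooth Huber function; see~\cite{GP22} for the
Huber statistic in non-private testing.

We first describe the noise. It is Laplace noise, softly truncated when $\delta$ allows
(compare the truncated Laplace mechanism~\cite{GDGK20}).

\begin{lemma}\label{lem:noise}
Let $\eps\le2$, and let $\nu$ be the density of $d$ independent $\Lap(1)$ variables.
Let $\Psi\colon\R^d\to\R$ be $1$-Lipschitz in $\ell_1$, with $\E_\nu e^\Psi\le1$. Then
there is a distribution $\nu_\Psi$ on $\R^d$ such that
\begin{enumerate}
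\item[(a)] $\nu_\Psi(\Psi>\ell+2)\le\beta/7$, and
\item[(b)] $\nu_\Psi(E)\le e^\eps\nu_\Psi(\Phi(E))+\delta$ for every event $E$ and
every Lebesgue-measure-preserving bijection $\Phi$ with
$\sup_\zeta\|\Phi(\zeta)-\zeta\|_1\le\eps$.
\end{enumerate}
\end{lemma}

The stream has length $2n$. With $C_1$ the constant of Lemma~\ref{lem:drift} below, set
\[
b=8/\eps,\qquad \sigma=\max\{b,\sqrt{n/k}\},\qquad
\lambda=\min\Big\{1,\frac{\alpha n}{4C_1\sigma k}\Big\},\qquad
f(y)=\sqrt{\sigma^2+y^2}.
\]
For $r\in\{0,1,2\}$ and $w\in\R^k$, define
\[
F_r(w)=\sum_{j=1}^k\E f\big(w_j+\Bin((2-r)n,1/k)-2n/k\big).
\]
Each $F_r$ is $1$-Lipschitz in $\ell_1$. Finally, let
$\psi(y)=\min\{|y|,\lambda|y|^3\}$ and
\[
\Psi(\zeta_1,\dots,\zeta_{k+1})=\max\Big\{\frac13\sum_{j\le k}\psi(\zeta_j)-11\lambda k,\
 \frac{|\zeta_{k+1}|}3\Big\}-1,\qquad
\Psi'(\zeta_{k+2})=\frac{|\zeta_{k+2}|}3-1 .
\]
Both functions satisfy the hypotheses of Lemma~\ref{lem:noise}. Indeed, $\psi$ is
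$3$-Lipschitz, and for $\zeta\sim\Lap(1)$ we have $\E e^{|\zeta|/3}=3/2$ and
$\E e^{\psi(\zeta)/3}\le1+\frac\lambda3\E[|\zeta|^3e^{|\zeta|/3}]\le1+11\lambda$.

\begin{algorithm}[h]
\caption{\CT}
\begin{algorithmic}
\State Draw $(\zeta_1,\dots,\zeta_{k+1})\sim\nu_\Psi$
\State $W\gets b\cdot(\zeta_1,\dots,\zeta_k)$; \
 $\ctr\gets b\zeta_{k+1}+(1-\lambda)F_0(W)$; \ erase $\zeta_1,\dots,\zeta_{k+1}$
\For{$t=1,\dots,2n$}
  \State $W_{x_t}\gets W_{x_t}+1$
  \State \textbf{if} $t=n$ \textbf{then} $\ctr\gets\ctr-(2-\lambda)F_1(W)$
\EndFor
\State Draw $\zeta_{k+2}\sim\nu_{\Psi'}$
\State Reject if and only if $\ctr+F_2(W)+b\zeta_{k+2}>\lambda\alpha n/4$
\end{algorithmic}
\end{algorithm}

Write $W^t$ for the histogram at time $t$, and $Z=W^0$. The quantity compared with the
threshold is $S+b\zeta_{k+1}+b\zeta_{k+2}$, where
\[
S=F_2(W^{2n})-(2-\lambda)F_1(W^n)+(1-\lambda)F_0(Z).
\]

\begin{lemma}\label{lem:drift}
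There is an absolute constant $C_1$ such that the following holds for $\eps\le2$ and
every $\lambda\in(0,1]$. If $p=U_k$, then $\E[S\mid Z]=0$. If $p$ is far and
$\sum_j\psi(Z_j/b)\le33\lambda k+12\ell$, then
\[
\E[S\mid Z]\ge\lambda(\alpha n-C_1\lambda\sigma k-C_1b\ell).
\]
\end{lemma}

\begin{theorem}\label{thm:cancel}
For $\eps\le2$ and $n\gg m_0+m_1+m_2$, \CT\ is an $(\eps,\delta)$-pan-private tester on
$2n$ samples.
\end{theorem}

\begin{proof}
\underline{Privacy}: Let $x,x'$ differ at position $i$, and let the intrusion occur at
time $t$. We change the noise so that the run on $x'$ has the same view as the run on
$x$.

Suppose first that $i\le t$. In the run on $x'$, replace $Z$ by $Z+e_{x_i}-e_{x_i'}$,
where $e_j$ is the $j$th unit vector. The two histograms then agree from time $i$ on,
and are at $\ell_1$ distance $2$ before that. Hence the amounts added to $\ctr$ before
time $i$ differ by at most $2(1-\lambda)+2(2-\lambda)\le6$ in total. Their difference
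is a function of $Z$, and we absorb it into $b\zeta_{k+1}$. Now the two states agree
from time $i$ on. The resulting map on $(\zeta_1,\dots,\zeta_{k+1})$ is a translation
combined with a shear. It preserves Lebesgue measure and moves each point by at most
$(2+6)/b=\eps$. Fix $\zeta_{k+2}$ and apply Lemma~\ref{lem:noise}(b).

Suppose instead that $i>t$. Fix the same $\zeta_1,\dots,\zeta_{k+1}$ in both runs, so
that the states at time $t$ agree. The values of $S$ differ by at most $6$. Absorb this
difference into $b\zeta_{k+2}$ and apply Lemma~\ref{lem:noise}(b) to $\Psi'$.

\underline{Sample complexity}: By Lemma~\ref{lem:noise}(a), except with probability
$2\beta/7$,
\[
\sum_{j\le k}\psi(\zeta_j)\le33\lambda k+12\ell
\qquad\text{and}\qquad|\zeta_{k+1}|,|\zeta_{k+2}|\le12\ell .
\]
Given $Z$, one sample changes $S$ by at most $6$. So Fact~\ref{fact:conc}(b) gives
$|S-\E[S\mid Z]|\lesssim\sqrt{nL}$ except with probability $\beta/10$. We claim that
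\begin{equation}\label{eq:need}
\lambda\alpha n\gg\sqrt{nL}+b\ell .
\end{equation}
Given \eqref{eq:need} and our choice of $\lambda$, Lemma~\ref{lem:drift} yields
$\E[S\mid Z]\ge\lambda\alpha n/2$ for far $p$, against $0$ for $U_k$. All error terms
together are below $\lambda\alpha n/4$, so the test is correct.

To prove \eqref{eq:need}, note that $b=\Theta(1/\eta)$ and consider three cases.
\begin{itemize}
\item If $\lambda=1$, use $n\gg L/\alpha^2$ and $n\gg b\ell/\alpha$.
\item If $\lambda<1$ and $\sigma=b$, then $\lambda\alpha n=\Theta(\alpha^2n^2/(kb))$.
This is $\gg\sqrt{nL}$ because $n\gg m_1$, and $\gg b\ell$ because
$n\gg b\sqrt{k\ell}/\alpha$.
\item If $\lambda<1$ and $\sigma=\sqrt{n/k}$, then
$\lambda\alpha n=\Theta(\alpha^2n^{3/2}/\sqrt k)\gg\sqrt{nL}$ because $n\gg m_0$. Here
$\lambda<1$ means $\alpha^2n\lesssim k$, which forces $L\le k$. Hence
$b\ell\le L\sqrt{n/k}\le\sqrt{nL}$.\qedhere
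\end{itemize}
\end{proof}

\subsection{Large $\eps$: \ST}

For large $\eps$ we store a noisy set of samples from the first half of the stream, and
count how often the second half hits it. This is a private form of the bipartite
collision tester~\cite{DGKR19}. As in optimized unary encoding~\cite{WBLJ17}, the noise
is asymmetric: a true element is kept with probability $1/2$, and a false one appears
with probability $q=1/(e^\eps-1)$. A \emph{$q$-set} contains each element of $[k]$
independently with probability $q$. For $\eps\ge2$ we have $q\le\min\{1/6,1/\eta^2\}$.
Let $\Delta=\alpha^2n^2/k$.

\begin{algorithm}[h]
\caption{\ST}
\begin{algorithmic}
\State $R\gets$ a $q$-set
\State \textbf{for} $t=1,\dots,n$ \textbf{do} add $x_t$ to $R$ with probability $1/2$
\State Add a fresh $q$-set to $R$; \ $\ctr\gets\Lap(1)$
\State \textbf{for} $t=n+1,\dots,2n$ \textbf{do}
 $\ctr\gets\ctr+\mathbf 1[x_t\in R]-|R|/k$
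\State Reject if and only if $\ctr+\Lap(1)>\Delta/120$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:set}
Let $\eps\ge2$ and $n\le k$, and let $p$ be far. For the final set $R$, put
$X=n(p(R)-|R|/k)$. Then $\P[X\le\Delta/30]\le e^{-\Delta/240}$.
\end{lemma}

\begin{theorem}\label{thm:set}
For $\eps\ge2$, there is an $(\eps,0)$-pan-private tester on $O(m_0+m_1)$ samples.
\end{theorem}

\begin{proof}
Take $n=\lceil C(m_0+m_1)\rceil$ with $C$ large. If $n>k$, then
Theorem~\ref{thm:cancel} with privacy parameters $(2,0)$ uses
$O(m_0+k^{1/3}m_0^{2/3})=O(n)$ samples, and we are done. Otherwise we run \ST.

\underline{Privacy}: Consider the union of a $q$-set with the kept elements of a list
in which $j$ occurs $N_j$ times. Its memberships are independent, and $j$ is absent
with probability $(1-q)2^{-N_j}$. Raising $N_j$ by one multiplies the probability of
either outcome for $j$ by a factor in $[\frac12,\frac{1+q}{2q}]$. Replacing one list
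element raises one count and lowers another. It therefore changes the probability of
any set by a factor of at most $(1+q)/q=e^\eps$, so the union is $\eps$-differentially
private.

Let the streams differ at position $i$, and let the intrusion occur at time $t$. If
$i\le\min\{t,n\}$, the view is a post-processing of the union formed by time $i$. If
$t<i\le n$, the view depends on $x_i$ only through the union of the fresh $q$-set with
the kept elements of $x_{t+1},\dots,x_n$, and this union is independent of $M_t$. If
$i>n$, then $R$ is unaffected and the count changes by at most $1$. That change is
hidden by the first Laplace variable if $i\le t$, and by the second if $i>t$.

\underline{Sample complexity}: Let $V=n|R|/k$. By Fact~\ref{fact:conc}(a) and $L\le n$,
we have $V\lesssim qn+n^2/k$ except with probability $\beta/10$. Since $n\gg m_0+m_1$
and $q\le\eta^{-2}$, it follows that $\Delta\gg\sqrt{VL}+L$.

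Given $R$, the number of hits is binomial with mean $V+X$, where $X$ is as in
Lemma~\ref{lem:set}. Except with probability $3\beta/10$, the final statistic is
therefore $X\pm O(\sqrt{(V+X)L}+L)$. For $p=U_k$ we have $X=0$, and the statistic is
below $\Delta/120$. For far $p$, Lemma~\ref{lem:set} gives $X>\Delta/30$ except with
probability $\beta/10$. The statistic is then at least
$X/2-O(\sqrt{VL}+L)>\Delta/120$.
\end{proof}

\subsection{Large $\delta$: \RT}

The last tester is a randomized rounding of the empirical total variation statistic
of~\cite{DGPP18}. The randomness that does the rounding also provides the privacy. Let
$w=2/\delta$ and $h=\max\{1,m/k\}$. For the counts $N_1,\dots,N_k$ of $m$ samples, put
\[
T=\sum_j(N_j-h)_+,\qquad T_0=\E_{U_k}T,\qquad
G=\min\Big\{\frac{\alpha^2m^2}{k},\ \frac{\alpha^2m^{3/2}}{\sqrt k},\ \alpha m\Big\}.
\]
If $m\ge k$, then $T=m\tv{\hat p}{U_k}$. If $m<k$, then $T=m-k+k\tv{\hat p}{U_k}$. So
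Fact~\ref{fact:dgpp} gives an absolute constant $c_0$ with $\E_pT\ge T_0+c_0G$ for every
far $p$.

\begin{algorithm}[h]
\caption{\RT}
\begin{algorithmic}
\State Draw $W_1,\dots,W_k$ independently and uniformly from $[0,w)$
\State \textbf{for} $t=1,\dots,m$ \textbf{do} $W_{x_t}\gets W_{x_t}+1$
\State Reject if and only if
 $\hat T=w\sum_j\lfloor(W_j-h)/w\rfloor_+>T_0+c_0G/2$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:round}
For $\delta>0$ and $m\gg m_0+m_3+m_4$, \RT\ is a $(0,\delta)$-pan-private tester on $m$
samples.
\end{theorem}

\begin{proof}
\underline{Privacy}: If the changed element arrives before the intrusion, the two
states are uniform on boxes that differ by unit shifts in two coordinates. Their total
variation distance is at most $2/w=\delta$, and the output is a post-processing. If it
arrives later, use the same noise in both runs. The observed states then agree. Only
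two of the floors can change, and each does so with probability at most $1/w$.

\underline{Sample complexity}: Given the counts, the terms $\lfloor(W_j-h)/w\rfloor_+$
are independent unbiased roundings of $(N_j-h)_+/w$. By Fact~\ref{fact:conc}(a),
$|\hat T-T|\lesssim\sqrt{wLT}+wL$ except with probability $\beta/10$.

If $m\le k$, then $T=\sum_j(N_j-1)_+$. Let $T_i$ be the same quantity with sample $i$
deleted. Then $\sum_i(T-T_i)=\sum_jN_j\mathbf1[N_j\ge2]\le2T$, so
Fact~\ref{fact:conc}(c) applies. If $m>k$, we use Fact~\ref{fact:conc}(b). Put $\xi=0$
in the first case and $\xi=\sqrt{mL}$ in the second. Except with probability $\beta/5$,
\[
|\hat T-\E T|\le C\big(\sqrt{wL\,\E T}+wL+\xi\big)
\le\tfrac14(\E T-T_0)+C'\big(\sqrt{wLT_0}+wL+\xi\big),
\]
where $\E T=T_0$ for $p=U_k$ and $\E T\ge T_0+c_0G$ for far $p$. It thus suffices to
show $G\gg\sqrt{wLT_0}+wL+\xi$.

We have $G\gg\xi$ because $m\gg m_0$. Next, $T_0\le V:=\min\{m^2/k,\sqrt{mk}\}$. This
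follows by counting colliding pairs when $m\le k$, and from
$\mathrm{Var}(N_j)\le m/k$ when $m>k$. If $m\le k/\alpha^2$, then $G\le V$ and
\[
G\ge\frac{G^2}{V}=\frac{\alpha^4m^2}{k}\max\{1,\sqrt{m/k}\}\gg wL
\]
because $m\gg m_3$. If $m>k/\alpha^2$, then $G=\alpha m\ge V$, and $G\gg wL$ because
$m\gg m_4$. In both cases $G\gg wL$ and $G^2\gg wLV$.
\end{proof}

\section{Lower Bounds}

We prove two lower bounds. Both use only the privacy of the internal states, and both
use the following continuous version of Paninski's construction~\cite{P08}.

Let $d=\lfloor k/2\rfloor\ge k/3$ and $a=15\alpha/4\le15/16$. For $y\in[-1,1]^d$ and
$j\in[d]$, set
\[
p_y(2j-1)=\frac{1+ay_j}{k},\qquad p_y(2j)=\frac{1-ay_j}{k},
\]
and set $p_y(k)=1/k$ if $k$ is odd. Let $Y_1,\dots,Y_d$ be i.i.d.\ with density
$\pi(y)\propto e^{50|y|}$ on $[-1,1]$. Then $\E[1-|Y_j|]\le1/50$, so Markov's
inequality gives $\|Y\|_1\ge4d/5$ with probability at least $9/10$. On that event
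$\tv{p_Y}{U_k}=a\|Y\|_1/k\ge\alpha$. Hence a tester rejects samples from $p_Y$ with
probability at least $\frac9{10}\cdot\frac23=0.6$, on average over $Y$.

Privacy enters through one lemma. It splits a private channel into a part that is small
in mean square and a part that has small mass.

\begin{lemma}\label{lem:channel}
Let $Q_1,\dots,Q_k$ be distributions with $Q_x(E)\le e^\eps Q_{x'}(E)+\delta$ for all
$x,x',E$. Let $p$ have full support on $[k]$, and let $Q=\sum_xp(x)Q_x$. Then
$dQ_x/dQ=1+g_x+h_x$, where
\[
\sum_xp(x)g_x^2\le3\eta^2\quad Q\text{-almost everywhere},
\qquad\text{and}\qquad\int|h_x|\,dQ\le2\delta\ \text{ for every }x .
\]
\end{lemma}

\begin{proof}
Let $r_x=dQ_x/dQ$, and let $1+g_x$ be $r_x$ clipped to $[e^{-\eps},e^\eps]$. Averaging
the hypothesis gives $Q_x(E)\le e^\eps Q(E)+\delta$ and
$Q(E)\le e^\eps Q_x(E)+\delta$. Hence $\int(r_x-e^\eps)_+dQ\le\delta$ and
$\int(e^{-\eps}-r_x)_+dQ\le\delta$, which bounds $h_x$.

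Put $u=e^\eps-1$. Then $|g_x|\le u$, and $\sum_xp(x)|g_x|\le\sum_xp(x)|r_x-1|\le2$. So
$\sum_xp(x)g_x^2\le u\min\{u,2\}\le3u^2/(1+u)=3\eta^2$.
\end{proof}

\subsection{Information Lower Bound}

The first bound controls how well a private state can estimate $Y$. The proof is a
fingerprinting argument~\cite{BUV14} in the score form of~\cite{CWZ23}; such arguments
were applied to federated testing in~\cite{CCV24}. The usual argument would charge
$\alpha\delta$ per sample. We clip the estimate at a level that depends on the other
samples, and this gives the sharp dependence on $\delta$. Write
\[
v=\min\big\{1,\ \alpha(1+\sqrt{m/k})\big\}.
\]

\begin{lemma}\label{lem:finger}
Let $M$ be an $(\eps,\delta)$-differentially private function of $t\le m$ i.i.d.\
samples $X_1,\dots,X_t$ from $p_Y$, and let $\hat Y=\E[Y\mid M]$. Then
\[
A:=\E\|\hat Y\|_2^2\lesssim\frac{\alpha^2\eta^2m^2}{k}+\alpha\delta mv .
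\]
\end{lemma}

\begin{proof}
We first express $A$ through scores. Let $\tau(y)=\pi(y)^{-1}\int_y^1s\,\pi(s)\,ds$.
This function is bounded by an absolute constant and vanishes at $\pm1$. Integration by
parts gives $\E[Y_j\phi(Y)]=\E[\tau(Y_j)\,\partial_j\phi(Y)]$ for smooth $\phi$. Define
\[
s_j(x)=\tau(Y_j)\,\frac{\partial}{\partial Y_j}\ln p_Y(x),\qquad
S_j=\sum_{i\le t}s_j(X_i).
\]
Then $s_j$ vanishes off the pair $\{2j-1,2j\}$, which has mass $2/k$. It has mean zero
under $p_Y$, and $|s_j|\le\kappa$ for some $\kappa=O(\alpha)$. Taking
$\phi(y)=\E[\hat Y_j\mid Y=y]$, which is a polynomial in $y$, we get
\[
A=\sum_j\E[Y_j\hat Y_j]=\sum_j\E[\hat Y_jS_j].
\]

Next we clip. Let $N_j$ be the number of samples in pair $j$, and let
$B_j=|S_j|+\kappa\sqrt{N_j}$. Let $B_j^{(i)}$ be the same quantity computed without
sample $i$, so that $|B_j-B_j^{(i)}|\le2\kappa$. Put
\[
\theta_{ij}=10\big(B_j^{(i)}+2\kappa\big)\in[10B_j,\ 10B_j+40\kappa],
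\]
and let $c_{ij}$ be $\hat Y_j$ clipped to $[-\theta_{ij},\theta_{ij}]$. We claim that
\begin{equation}\label{eq:clip}
\Big|\sum_is_j(X_i)(\hat Y_j-c_{ij})\Big|\le\tfrac12\hat Y_j^2 .
\end{equation}
If $|\hat Y_j|\le10B_j$, nothing is clipped and the left side is zero. Otherwise, let
$c_j$ be $\hat Y_j$ clipped to $[-10B_j,10B_j]$. Then $|c_{ij}-c_j|\le40\kappa$, and at
most $N_j$ terms of the sum are nonzero. So the left side is at most
\[
|S_j|\,|\hat Y_j-c_j|+40\kappa^2N_j\le B_j|\hat Y_j|+40B_j^2\le\tfrac12\hat Y_j^2 .
\]
Summing \eqref{eq:clip} over $j$ and taking expectations gives
\begin{equation}\label{eq:half}
A/2\le\sum_{i\le t}\E\,J_i(X_i,M),\qquad\text{where }J_i(x,M)=\sum_js_j(x)\,c_{ij}.
\end{equation}

Finally we use privacy. Fix $i$, and condition on $Y$ and on all samples except $X_i$.
This fixes the thresholds $\theta_{ij}$, so each $c_{ij}$ is a function of $M$ alone.
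Apply Lemma~\ref{lem:channel} with $p=p_Y$, where $Q_x$ is the conditional law of $M$
given $X_i=x$. The conditional expectation of $J_i(X_i,M)$ is
\[
\int\sum_xp_Y(x)\,J_i(x,M)\,(1+g_x+h_x)\,dQ .
\]
We bound the contributions of $1$, $g_x$, and $h_x$ in turn.
\begin{itemize}
\item The constant contributes $0$, because each $s_j$ has mean zero.
\item The $s_j$ have disjoint supports, so
$\sum_xp_Y(x)J_i(x,M)^2\le(2\kappa^2/k)\|\hat Y\|_2^2$. By Cauchy--Schwarz, $g_x$
contributes at most $\eta\kappa\sqrt{6/k}\int\|\hat Y\|_2\,dQ$.
\item Since $|c_{ij}|\le\min\{1,\theta_{ij}\}$, the term $h_x$ contributes at most
$2\delta\cdot\frac{2\kappa}k\sum_j\min\{1,\theta_{ij}\}$.
\end{itemize}
Now remove the conditioning. Since $Q$ is the conditional law of $M$, the expectation
of $\int\|\hat Y\|_2\,dQ$ is at most $\sqrt A$. Also $\E N_j\le2m/k$, and the second
moment of $S_j$ is at most $2\kappa^2m/k$. The same bounds hold without sample $i$, so
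$\E\theta_{ij}\lesssim\alpha(1+\sqrt{m/k})$. Thus \eqref{eq:half} gives
$A\lesssim m\alpha\eta\sqrt{A/k}+m\alpha\delta v$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:info}
Every $(\eps,\delta)$-pan-private tester on $m$ samples satisfies
\begin{equation}\label{eq:info}
L\lesssim\frac{\alpha^4\eta^2m^3}{k^2}+\frac{\alpha^3\delta m^2v}{k}.
\end{equation}
In particular, $m=\Omega(\min\{m_1,m_3\})$.
\end{theorem}

\begin{proof}
Let $D_t$ be the KL divergence of the law of $M_t$ under the mixture $p_Y$ from its law
under $U_k$. Then $D_0=0$. Since $p_y$ is affine in $y$, under the mixture the law of
$X_t$ given $M_{t-1}$ is $p_{\hat Y}$, where $\hat Y=\E[Y\mid M_{t-1}]$. Data
processing, the chain rule, and $\KL\le\chi^2$ give
\[
D_t\le D_{t-1}+\E\,\KL(p_{\hat Y}\|U_k)\le D_{t-1}+\frac{2a^2}{k}\,\E\|\hat Y\|_2^2 .
\]
By Lemma~\ref{lem:finger}, $D_m$ is at most a constant times the right side of
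\eqref{eq:info}.

On the other hand, the rejection probability is at least $0.6$ under the mixture and at
most $\beta\le1/3$ under $U_k$. So $D_m$ is at least the divergence of a
Bernoulli$(0.6)$ variable from a Bernoulli$(\beta)$ variable, which is $\Omega(L)$.
This proves \eqref{eq:info}. Consequently one of $\alpha^4\eta^2m^3/k^2$,
$\alpha^4\delta m^2/k$, and $\alpha^4\delta m^{5/2}/k^{3/2}$ is $\Omega(L)$, which is
the last claim.
\end{proof}

\subsection{Hybrid Lower Bound}\label{sec:hybrid}

The second bound uses the hybrids of Cheu and Ullman~\cite{CU21}. They bound the
additive change between consecutive hybrids. We bound the change relative to the
current rejection probability, which lets us follow that probability down to $\beta$.

\begin{theorem}\label{thm:hybrid}
Let $\gamma=\delta\sqrt k/\eta$. Every $(\eps,\delta)$-pan-private tester on $m$
samples satisfies the following.
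\begin{enumerate}
\item[(a)] $m=\Omega\big(\min\{\sqrt k/(\alpha\eta),\ 1/(\alpha\delta)\}\big)$.
\item[(b)] If $\gamma\le1$, then $m=\Omega\big((\sqrt{k\ell'}+\ell')/(\alpha\eta)\big)$,
where $\ell'=\min\{L,\ln(e/\gamma)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_t$ be the rejection probability when the first $t$ samples come from $U_k$ and
the rest come from $p_Y$. Then $P_0\ge0.6$ and $P_m\le\beta$.

Fix $t\ge1$. Let $Q_x$ be the law of $M_t$ when the first $t-1$ samples are uniform and
$x_t=x$. These laws do not depend on $Y$, and Lemma~\ref{lem:channel} applies to them
with $p=U_k$. Let $\phi(M,Y)\in[0,1]$ be the probability of rejecting from state $M$ at
time $t$ when the remaining samples come from $p_Y$. Take $M\sim Q$ independent of $Y$.
Then $\E\phi=P_t$, and
\[
P_{t-1}-P_t=\E\Big[\phi\sum_x\big(p_Y(x)-\tfrac1k\big)(g_x+h_x)\Big]
\le\E[\phi\,\Gamma]+2a\delta,
\qquad\Gamma:=\frac ak\sum_jY_j(g_{2j-1}-g_{2j}).
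\]
Since $\sum_xg_x^2\le3\eta^2k$, we have $|\Gamma|\le\sqrt3\,a\eta$. Given $M$, the
$Y_j$ are independent, centered, and bounded by $1$. So Hoeffding's lemma gives
$\E e^{\theta\Gamma}\le\exp(3\theta^2a^2\eta^2/k)$ for all $\theta>0$.

If $P_t>0$, Jensen's inequality under the density $\phi/P_t$ gives
$\exp(\theta\,\E[\phi\Gamma]/P_t)\le\E e^{\theta\Gamma}/P_t$. Optimizing over $\theta$
yields $\E[\phi\Gamma]\le2\sqrt3\,a\eta P_t\sqrt{\ln(1/P_t)/k}$. If $P_t=0$, then
$\E[\phi\Gamma]=0$. Together,
\begin{equation}\label{eq:step}
P_{t-1}-P_t\le C\alpha\eta\,P_t\min\big\{1,\sqrt{\ln(1/P_t)/k}\big\}+C\alpha\delta .
\end{equation}
Since $P\sqrt{\ln(1/P)}\le1$ on $[0,1]$, summing over $t$ gives
$0.6-\frac13\lesssim m\alpha(\eta/\sqrt k+\delta)$. This is (a).

For (b), put $w_t=P_t+\max\{\gamma,\beta\}\in(0,2]$ and $u_t=\ln(2e/w_t)\ge1$. The
function $w\sqrt{\ln(2e/w)}$ is increasing on $(0,2]$, and
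$\delta\le\eta w_t/\sqrt k$. So \eqref{eq:step} implies
$w_{t-1}\le w_t\big(1+C\alpha\eta\min\{1,\sqrt{u_t/k}\}\big)$. Taking logarithms,
\[
u_t-u_{t-1}\le C\alpha\eta\qquad\text{and}\qquad
\sqrt{u_t}-\sqrt{u_{t-1}}\le C\alpha\eta/\sqrt k .
\]
We have $u_0\le\ln(2e/0.6)<9/4$ and $u_m\ge\ell'$. If $\ell'\ge9$, then
$u_0\le\ell'/4$, and summing the two inequalities proves (b). If $\ell'<9$, then (b)
follows from (a) and $\gamma\le1$.
\end{proof}

\section{Combining the Bounds}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorems~\ref{thm:cancel}, \ref{thm:set},
and~\ref{thm:round}. For the lower bounds, let $m=m^*$. Fact~\ref{fact:dgpp} gives
$m\gtrsim m_0$.

\underline{Condition (i)}: Here $\gamma=\delta\sqrt k/\eta\le(\delta/\eta)^{1/51}\le1$,
so $\ell'\gtrsim\ell$. Theorem~\ref{thm:hybrid}(b) gives
$m\gtrsim m_2\ge\sqrt k/(\alpha\eta)$. Therefore
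$\delta\le\eta/\sqrt k\lesssim\alpha\eta^2m/k$. Since $v\le1$, the second term of
\eqref{eq:info} is at most a constant times the first. Hence $m\gtrsim m_1$, and so
$m\gtrsim m_0+m_1+m_2\ge\bar m$.

\underline{Conditions (ii) and (iii)}: Either condition implies $L\le k$. Put
$K=k/\alpha^2$ and $r=\sqrt{kL}/(\alpha\eta)$. Then $m_2\le2r$, and
\[
m_1=r^{2/3}K^{1/3},\qquad
m_3=\min\big\{(m_4K/\alpha)^{1/2},\ m_4^{2/5}K^{3/5}\big\}.
\]
These identities show that $r\le m_1$ if $m_1\le K$, and $m_1\le r$ otherwise. They
also show that $m_4\le m_3$ if $m_3\le K$, and $m_3\le m_4$ otherwise.

If $\min\{m_1,m_3\}\le K$, which always holds under (iii), then
$\bar m\le m_0+3\min\{m_1,m_3\}$, and Theorem~\ref{thm:info} finishes the proof.
Otherwise $\bar m\le m_0+3\min\{r,m_4\}$. For $\beta=1/3$,
Theorem~\ref{thm:hybrid}(a) gives $m\gtrsim\min\{r,m_4\}$.

\underline{All parameters}: Each term of $\bar m$ is at most $L$ times its value at
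$\beta=1/3$, up to a constant, and $m^*$ cannot decrease as $\beta$ decreases. So (ii)
gives $m^*=\Omega(\bar m/L)$.
\end{proof}

The factor $L$ cannot be removed in general. Take $k=2$, $\alpha=1/4$, $\eps=\delta^2$,
and $L=1/\delta$, with $\delta$ small. Then $\bar m=\Theta(\delta^{-2})$. However,
$(\delta/2,\delta/2)$-pan-privacy implies $(0,\delta)$-pan-privacy, so
Theorem~\ref{thm:cancel} gives a tester on $O(1/\delta)$ samples. We leave open the
exact sample complexity when (i), (ii), and (iii) all fail.

\appendix
\section{Upper Bound Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Note that $\nu(\zeta)\le e^\eps\nu(\Phi(\zeta))$. If $\ell=L$, take $\nu_\Psi=\nu$. Then
(b) is immediate, and (a) follows from Markov's inequality since $e^{-2}<1/7$.

Otherwise $\ell=\ln(e+\eta/\delta)$. Put $B=e^{\Psi-\ell-2}$, so that
$\E_\nu B\le\min\{e^{-3},e^{-2}\delta/\eta\}$. Let $\nu_\Psi$ have density
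$\nu\cdot(1-B)_+/z_0$, where the normalizer satisfies $z_0\ge1-e^{-3}$. The event in
(a) then has probability zero. Since $B(\Phi(\zeta))\le e^\eps B(\zeta)$,
\[
(1-B(\zeta))_+\le\big(1-B(\Phi(\zeta))\big)_++(e^\eps-1)B(\zeta).
\]
Multiply by $\nu(\zeta)/z_0$ and integrate over $E$. The first term gives at most
$e^\eps\nu_\Psi(\Phi(E))$. Since $e^\eps-1=e^{\eps/2}\eta\le e\eta$, the second gives
at most $\delta/(ez_0)\le\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Fix a coordinate $j$. Write $z=Z_j$, $p=p(j)$, $u=1/k$, $\mu=n(p-u)$, and
$\rho=\sigma+|z|\ge4$. With independent binomials, define
\[
H(r,s)=\E f\big(z+\Bin(n,r)+\Bin(n,s)-2nu\big).
\]
The coordinate contributes $D=D_2+\lambda D_1$ to $\E[S\mid Z]$, where
\[
D_1=H(p,u)-H(u,u),\qquad D_2=H(p,p)-2H(p,u)+H(u,u).
\]
If $p=u$, then $D=0$, which proves the first claim.

For any function $\phi$, the derivative of $\E\phi(\Bin(n,r))$ in $r$ is
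$n\,\E[\phi(N+1)-\phi(N)]$ with $N\sim\Bin(n-1,r)$. Since $H$ is symmetric,
\begin{equation}\label{eq:D2}
D_2=n^2\int_u^p\!\!\int_u^p\E\big[f(z+V+2)-2f(z+V+1)+f(z+V)\big]\,dr\,ds,
\end{equation}
where $V=\Bin(n-1,r)+\Bin(n-1,s)-2nu$. By convexity the bracket is nonnegative, so
$D_2\ge0$.

\underline{Case 1}: $|\mu|\ge6\rho$. Since $|y|\le f(y)\le\sigma+|y|$, we have
$H(p,u)\ge|\mu|-|z|$ and $H(u,u)\le\rho+\sqrt{2nu}\le\rho+\sqrt2\,\sigma$. Thus
$D_1\ge|\mu|-3\rho\ge|\mu|/2$, and $D\ge\lambda|\mu|/2$.

\underline{Case 2}: $|\mu|<6\rho$. For $r,s$ between $u$ and $p$,
\[
|\E V|\le2|\mu|+2\le13\rho,\qquad\mathrm{Var}(V)\le2(\sigma^2+|\mu|)\le5\rho^2 .
\]
So $\E|V|\le16\rho$, and $|V|\le32\rho$ with probability at least $1/2$. On that event,
$f''(y)=\sigma^2(\sigma^2+y^2)^{-3/2}\ge\sigma^2/(35\rho)^3$ for all
$y\in[z+V,z+V+2]$. Hence \eqref{eq:D2} gives $D_2\ge c\,\sigma^2\mu^2/\rho^3$. Also
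$D_1\ge-|\mu|$, by the monotone coupling of binomials and the fact that $f$ is
$1$-Lipschitz. Therefore
\[
\frac\lambda2|\mu|-D\le\frac{3\lambda}2|\mu|-\frac{c\,\sigma^2\mu^2}{\rho^3}
\le C\lambda\min\{\rho,\ \lambda\rho^3/\sigma^2\}.
\]
If $|z|\le\sigma$, the minimum is at most $8\lambda\sigma$. If $|z|>\sigma$, then
$\rho\le2|z|$ and $\sigma\ge b$, so the minimum is at most $8b\,\psi(z/b)$.

In both cases $D\ge\frac\lambda2|\mu|-C\lambda^2\sigma-C\lambda b\,\psi(z/b)$. Now sum
over $j$. For far $p$ the values $|\mu|$ sum to at least $2\alpha n$. The hypothesis on
$Z$ and the inequality $b\le\sigma$ then give the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:set}]
Let $\mu_j=n(p(j)-1/k)\ge-1$ and $J_j=\mathbf1[j\notin R]$. Then
$\omega_j:=\E J_j=(1-q)^2(1-p(j)/2)^n$. Let $\omega$ be the value of this expression at
$p(j)=1/k$. Since $q\le1/6$ and $n\le k$, we have $\omega\ge1/3$. Moreover,
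\[
\frac{\omega_j}{\omega}=\Big(1-\frac{p(j)-1/k}{2-1/k}\Big)^n
\]
is at most $e^{-\mu_j/2}$ if $\mu_j\ge0$, and at least $1+|\mu_j|/2$ if $\mu_j<0$. Put
\[
\Lambda_j=\ln\E e^{\mu_j(J_j-\omega)/4}\le\omega_j(e^{\mu_j/4}-1)-\omega\mu_j/4 .
\]
If $\mu_j\ge0$, then $e^y-1\le ye^y$ gives
$\Lambda_j\le-\frac{\omega\mu_j}4(1-e^{-\mu_j/4})$. If $\mu_j=-y$ with $0<y\le1$, then
$\Lambda_j\le\frac{\omega y}4\big[1-(1+\frac y2)(1-\frac y8)\big]\le-\omega y^2/16$.
Either way,
\[
\Lambda_j\le-\tfrac1{60}\min\{\mu_j^2,|\mu_j|\}.
\]
For $\theta=\alpha n/k\le1$ we have
$\min\{\mu_j^2,|\mu_j|\}\ge\theta|\mu_j|-\theta^2/4$. Since $\sum_j|\mu_j|\ge2\alpha n$,
it follows that $\sum_j\Lambda_j\le-\Delta/60$.

We now use negative association~\cite{JP83}. Multinomial counts have this property. It
is preserved by adjoining independent variables and by taking increasing functions of
disjoint groups of variables. So the indicators $1-J_j$ are negatively associated.
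Consequently, for nonnegative functions of the separate $J_j$ that are all increasing
or all decreasing, the expectation of the product is at most the product of the
expectations.

Since $\sum_j\mu_j=0$, we have $-X=\sum_j\mu_j(J_j-\omega)$. Separate the terms with
$\mu_j\ge0$ from those with $\mu_j<0$ by Cauchy--Schwarz, and apply the product
inequality to each group. This gives
\[
\E e^{-X/8}\le\exp\Big(\frac12\sum_j\Lambda_j\Big)\le e^{-\Delta/120}.
\]
By Markov's inequality,
$\P[X\le\Delta/30]\le e^{\Delta/240-\Delta/120}=e^{-\Delta/240}$.
\end{proof}

\end{document}
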